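\documentclass[final,3p]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}
\title{Phase retrieval from $4M-4$ cosine measurements: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fickus, Mixon, Nelson and Wang showed that every signal in $\mathbb{C}^M$ is determined, up to a global phase, by its intensities against an explicit ensemble of $4M-4$ discrete cosines and modulated discrete cosines.
This paper gives a short, self-contained proof of their theorem.
We factor the difference between the intensities of two signals in terms of the sum and the difference of those signals.
After a normalization of phases, injectivity follows from a single leading coefficient, with no induction.
The same factorization yields a reconstruction procedure that takes $O(M^2)$ arithmetic operations.
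\end{abstract}
\end{frontmatter}

\section{Introduction}

The \textit{intensity measurements} of a signal $x\in\mathbb{C}^M$ against vectors $\Phi=\{\varphi_j\}_{j=1}^N$ are the numbers $\mathcal{A}(x):=\{|\langle x,\varphi_j\rangle|^2\}_{j=1}^N$, and \textit{phase retrieval} is the task of finding $x$ from them.
These numbers do not change when $x$ is multiplied by a member of the unit circle $\mathbb{T}$, so we call $\mathcal{A}$ \textit{injective} if it is injective on $\mathbb{C}^M/\mathbb{T}$.
A basic question is how small $N$ can be, and Bandeira, Cahill, Mixon and Nelson~\cite{BCMN} conjectured that the answer is $4M-4$.
Much has been learned about this number:

\begin{itemize}
\item Injectivity requires $N\geq 4M-O(\log M)$~\cite{HMW}.
\item Generic ensembles of size $4M-4$ yield injectivity, and no smaller ensemble does when $M-1$ is a power of $2$~\cite{CEHV}.
\item The conjectured minimum is wrong in some dimensions. Eleven vectors suffice in $\mathbb{C}^4$~\cite{Vinzant}, and recent preprints show that eleven are necessary there~\cite{HuangKim} and that nineteen suffice in $\mathbb{C}^6$~\cite{Kim}.
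\item Explicit injective ensembles of size $4M-4$ are available for every $M\geq2$~\cite{BH,FMNW,Philipp}.
\end{itemize}

A theorem about generic ensembles does not certify any particular one, and each explicit construction has come with its own argument.
Bodmann and Hammen~\cite{BH} sample a polynomial on two circles, apply a Cayley map, and invoke a root-reflection argument of Jaming.
Philipp~\cite{Philipp} gives a more elementary proof for a different ensemble, which samples a polynomial and its derivative.
Our subject is the cosine ensemble of Fickus, Mixon, Nelson and Wang~\cite[Theorem~6]{FMNW}.
Their proof derives entrywise formulas for two circular autocorrelations, solves for the signal by a backward induction with several parity and boundary cases, and then shows that a $(4M-3)\times(4M-3)$ matrix is invertible in order to discard two measurements.

In Section~2, we prove the same theorem from one coefficient identity and the inverse discrete Fourier transform.
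Several of the ideas have earlier sources.
The modulation and the two redundancies that bring $4M-2$ down to $4M-4$ are from~\cite{FMNW}.
The argument closest to ours is Jaming's~\cite{Jaming}, as presented and extended by Carmeli, Heinosaari, Schultz and Toigo~\cite[Proposition~4]{CHST}.
They expand a signal and a modulated copy in orthogonal polynomials, and match two signals entry by entry through an induction on leading coefficients.
Passing to the sum and difference of two signals is standard; see~\cite{BCE} for the real case and~\cite{WX} for a formulation in terms of bilinear forms.
What we add is the observation that, once phases are normalized, this passage replaces the whole induction with one comparison.
We also reduce the two discarded measurements to a $2\times2$ linear system.

Since the proof in~\cite{FMNW} comes with an algorithm, we show in Section~3 that ours does too.
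The results of~\cite{FMNW} on real signals are independent of the cosine ensemble, and we do not revisit them.

\section{Injectivity from $4M-4$ intensity measurements}

Fix $M\geq2$, and index the entries of vectors in $\mathbb{C}^M$ by $0,\ldots,M-1$.
Inner products are linear in the first argument.
To each $x\in\mathbb{C}^M$ we attach the cosine polynomial
\begin{equation*}
F_x(\theta):=\sum_{p=0}^{M-1}x[p]\,(e^{ip\theta}+e^{-ip\theta}),\qquad\theta\in\mathbb{R}.
\end{equation*}
The measurements will be samples of $|F_x|^2$ and $|F_{Ex}|^2$ for a diagonal unitary matrix $E$.
Both functions are even trigonometric polynomials of degree at most $n:=2M-2$.
We write $\widehat{g}[m]$ for the coefficient of $e^{im\theta}$ in a trigonometric polynomial $g$.

To see the role of $E$, take $x=(a,b)\in\mathbb{C}^2$.
Then
\begin{equation*}
|F_x(\theta)|^2=4|a|^2+2|b|^2+8\operatorname{Re}(b\overline{a})\cos\theta+2|b|^2\cos2\theta.
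\end{equation*}
This reveals $|a|$, $|b|$ and the real part of $b\overline{a}$.
Replacing $b$ with $\omega b$ for a nonreal $\omega\in\mathbb{T}$ reveals a second real component of $b\overline{a}$, and it leaves the constant and highest-order terms as they were.
Both features persist in every dimension.
We begin with the coefficient identity behind the first.
Put $\gamma_0:=2$ and $\gamma_p:=1$ for $p\geq1$, so that $\gamma_p$ is the coefficient of $e^{ip\theta}$ in $e^{ip\theta}+e^{-ip\theta}$.

\begin{lemma}
\label{lem.top}
Given $x,y\in\mathbb{C}^M$, suppose $u:=x+y$ vanishes beyond index $d$ and $v:=x-y$ vanishes beyond index $k$.
Then $g:=|F_x|^2-|F_y|^2$ has degree at most $d+k$, and
\begin{equation*}
\widehat{g}[d+k]=\gamma_d\gamma_k\operatorname{Re}\big(u[d]\overline{v[k]}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Since $|a|^2-|b|^2=\operatorname{Re}((a+b)\overline{(a-b)})$ and cosines are real,
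\begin{equation*}
g(\theta)=\operatorname{Re}\big(F_u(\theta)\overline{F_v(\theta)}\big)
=\sum_{p=0}^{d}\sum_{r=0}^{k}\operatorname{Re}\big(u[p]\overline{v[r]}\big)(e^{ip\theta}+e^{-ip\theta})(e^{ir\theta}+e^{-ir\theta}).
\end{equation*}
The $(p,r)$ term has degree at most $p+r$, so only $(p,r)=(d,k)$ reaches frequency $d+k$.
\end{proof}

This already shows that the two functions determine the signal.
The coefficients of $|F_x|^2$ form the circular autocorrelation used in~\cite{FMNW}, so the following is Theorem~5 of that paper.

\begin{theorem}
\label{thm.functions}
Let $E=\operatorname{diag}(\omega_0,\ldots,\omega_{M-1})$, where each $\omega_j\in\mathbb{T}$ and $\omega_j\overline{\omega_k}\notin\mathbb{R}$ for $j\neq k$.
If $|F_x|^2=|F_y|^2$ and $|F_{Ex}|^2=|F_{Ey}|^2$, then $x$ and $y$ agree up to a global phase.
\end{theorem}

\begin{proof}
We may assume $x$ and $y$ are not both zero.
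Let $d$ be the last index at which either is nonzero, and multiply each by a phase so that $x[d],y[d]\geq0$.
Then $u:=x+y$ has $u[d]>0$, and $v:=x-y$ has $v[d]\in\mathbb{R}$.
Suppose $v\neq0$, and let $k\leq d$ index its last nonzero entry.
Applying Lemma~\ref{lem.top} to $(x,y)$ and to $(Ex,Ey)$, and dividing by $\gamma_d\gamma_ku[d]$, gives
\begin{equation*}
\operatorname{Re}\big(\overline{v[k]}\big)=0,
\qquad
\operatorname{Re}\big(\omega_d\overline{\omega_k}\,\overline{v[k]}\big)=0.
\end{equation*}
The first equation says that the nonzero number $v[k]$ is purely imaginary, so $k\neq d$.
The second then says that $\omega_d\overline{\omega_k}$ is real, a contradiction.
Hence $x=y$.
\end{proof}

It remains to sample.
Set $P:=2n+1=4M-3$ and $\theta_q:=2\pi q/P$.
For an even trigonometric polynomial $g$ of degree at most $n$, discrete Fourier inversion on $P$ points reads
\begin{equation}
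\label{eq.inversion}
P\,\widehat{g}[m]=\sum_{q=-n}^{n}g(\theta_q)e^{-im\theta_q}=g(\theta_0)+2\sum_{q=1}^{n}g(\theta_q)\cos(m\theta_q),
\qquad|m|\leq n.
\end{equation}
So $n+1=2M-1$ samples determine $g$.
We can take two fewer samples of $|F_{Ex}|^2$ because $G:=|F_x|^2$ satisfies
\begin{equation}
\label{eq.shared}
\widehat{G}[0]=4|x[0]|^2+2\sum_{p=1}^{M-1}|x[p]|^2,
\qquad
\widehat{G}[n]=|x[M-1]|^2,
\end{equation}
by Parseval's identity and by Lemma~\ref{lem.top} with $y=0$, respectively.
Neither number changes when $x$ is replaced with $Ex$.
We can now prove the main result.

\begin{theorem}[Fickus, Mixon, Nelson and Wang~\cite{FMNW}]
\label{thm.main}
For $M\geq2$, define $c_q\in\mathbb{C}^M$ and $E\in\mathbb{C}^{M\times M}$ by
\begin{equation*}
c_q:=\Big\{2\cos\Big(\frac{2\pi pq}{4M-3}\Big)\Big\}_{p=0}^{M-1},
\qquad
E:=\operatorname{diag}\big\{e^{2\pi ip/(2M-1)}\big\}_{p=0}^{M-1}.
\end{equation*}
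The $4M-4$ vectors $\{c_q\}_{q=0}^{2M-2}\cup\{E^*c_q\}_{q=1}^{2M-3}$ yield injective intensity measurements on $\mathbb{C}^M/\mathbb{T}$.
\end{theorem}

\begin{proof}
Suppose $x$ and $y$ have the same measurements, and put
\begin{equation*}
g:=|F_x|^2-|F_y|^2,\qquad h:=|F_{Ex}|^2-|F_{Ey}|^2.
\end{equation*}
Since $\langle x,c_q\rangle=F_x(\theta_q)$ and $\langle x,E^*c_q\rangle=F_{Ex}(\theta_q)$, the function $g$ vanishes at $\theta_0,\ldots,\theta_n$, and $h$ vanishes at $\theta_1,\ldots,\theta_{n-1}$.
Thus $g=0$ by \eqref{eq.inversion}, and so $\widehat{h}[0]=\widehat{h}[n]=0$ by \eqref{eq.shared}.
For $m=0$ and $m=n$, formula \eqref{eq.inversion} now becomes
\begin{equation*}
h(\theta_0)+2h(\theta_n)=0,
\qquad
h(\theta_0)+2h(\theta_n)\cos(n\theta_n)=0.
\end{equation*}
Here $\cos(n\theta_n)=\cos(2\pi n^2/P)\neq1$, because $P=2n+1>1$ is coprime to $n$.
Hence $h(\theta_0)=h(\theta_n)=0$, and $h=0$ by \eqref{eq.inversion}.
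Finally, the diagonal entries of $E$ have distinct arguments in $[0,\pi)$, so Theorem~\ref{thm.functions} applies.
\end{proof}

The proof works for every $E$ allowed by Theorem~\ref{thm.functions}, and these are the only diagonal unitary matrices that yield injectivity.
Indeed, suppose $\omega_j\overline{\omega_k}=\pm1$ for some $j\neq k$, and let $\delta_j,\delta_k$ be the corresponding identity basis elements.
Then $\delta_j+i\delta_k$ and $\delta_j-i\delta_k$ have the same measurements.

We also note that Lemma~\ref{lem.top} and Theorem~\ref{thm.functions} hold, with the same proofs and every $\gamma_p=1$, for ordinary polynomials $F_x(t)=\sum_px[p]t^p$ of a real variable.
For these, sample $|F_x|^2$ at $t=0,\ldots,2M-2$ and $|F_{Ex}|^2$ at $t=1,\ldots,2M-3$.
Then $g=0$ by counting roots.
It follows that $h$ vanishes at $0$ and has degree at most $2M-3$, so $h=0$ by counting roots again.
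This is a version of the Bodmann--Hammen construction~\cite{BH} with two lines in place of two circles.

\section{The computational cost of reconstruction}

The previous section compared two signals with the same measurements.
To reconstruct a signal, we instead compare it with the part of itself that has already been found.
Take $E$ as in Theorem~\ref{thm.main}, and write $G:=|F_x|^2$ and $H:=|F_{Ex}|^2$.

We first supply the two missing samples of $H$.
The difference $D:=H-G$ is known at $\theta_1,\ldots,\theta_{n-1}$, and $\widehat{D}[0]=\widehat{D}[n]=0$ by \eqref{eq.shared}.
Solving the corresponding two cases of \eqref{eq.inversion} gives
\begin{equation}
\label{eq.missing}
D(\theta_n)=-\sum_{q=1}^{n-1}\frac{1-\cos(n\theta_q)}{1-\cos(n\theta_n)}\,D(\theta_q),
\qquad
D(\theta_0)=-2\sum_{q=1}^{n}D(\theta_q).
\end{equation}
Then \eqref{eq.inversion} provides every coefficient of $G$ and $H$.

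If $G=0$, then $x=0$ by \eqref{eq.shared}.
Otherwise, let $d$ index the last nonzero entry of $x$, and fix the global phase by requiring $x[d]>0$.
By Lemma~\ref{lem.top} with $y=0$, the degree of $G$ is $2d$ and $\widehat{G}[2d]=\gamma_d^2x[d]^2$.
This identifies $d$ and $x[d]$.

Now take $k<d$, and let $z$ be the vector that agrees with $x$ beyond index $k$ and is zero elsewhere.
The last nonzero entry of $x+z$ is $2x[d]$, while $x-z$ vanishes beyond index $k$ and has $k$th entry $x[k]$.
With $\phi:=2\pi(d-k)/(2M-1)\in(0,\pi)$, Lemma~\ref{lem.top} gives
\begin{equation*}
\alpha:=\frac{(G-|F_z|^2)^\wedge[d+k]}{2\gamma_kx[d]}=\operatorname{Re}\big(x[k]\big),
\qquad
\beta:=\frac{(H-|F_{Ez}|^2)^\wedge[d+k]}{2\gamma_kx[d]}=\operatorname{Re}\big(e^{i\phi}\overline{x[k]}\big),
\end{equation*}
and therefore
\begin{equation}
\label{eq.entry}
x[k]=\alpha+i\,\frac{\beta-\alpha\cos\phi}{\sin\phi}.
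\end{equation}
Here is the complete scheme.

\medskip
\noindent
\textbf{Measurement design}
\begin{itemize}
\item Record $G(\theta_q)=|\langle x,c_q\rangle|^2$ for $q=0,\ldots,2M-2$
\item Record $H(\theta_q)=|\langle x,E^*c_q\rangle|^2$ for $q=1,\ldots,2M-3$
\end{itemize}

\noindent
\textbf{Phase retrieval procedure}
\begin{itemize}
\item Obtain $H(\theta_0)$ and $H(\theta_n)$ from \eqref{eq.missing}, and then $\widehat{G}$ and $\widehat{H}$ from \eqref{eq.inversion}
\item If $G=0$, return $0$; otherwise set $d:=\frac12\deg G$, $x[d]:=\widehat{G}[2d]^{1/2}/\gamma_d$, and $x[p]:=0$ for $p>d$
\item For $k=d-1,\ldots,0$, obtain $x[k]$ from \eqref{eq.entry}
\end{itemize}

Any one coefficient of $|F_z|^2$ or $|F_{Ez}|^2$ is a sum of $O(M)$ products.
Given the trigonometric constants, the procedure thus uses $O(M^2)$ arithmetic operations and one square root.
This count assumes exact arithmetic: the procedure tests coefficients for equality with zero and divides by $x[d]$, and we make no claim about its behavior under noise.
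That leaves a natural question: how stable can an efficient reconstruction from $4M-4$ intensity measurements be?

\begin{thebibliography}{99}

\bibitem{BCE}
R.~Balan, P.~Casazza, D.~Edidin,
On signal reconstruction without phase,
Appl. Comput. Harmon. Anal. 20 (2006) 345--356.

\bibitem{BCMN}
A.~S.~Bandeira, J.~Cahill, D.~G.~Mixon, A.~A.~Nelson,
Saving phase: Injectivity and stability for phase retrieval,
Appl. Comput. Harmon. Anal. 37 (2014) 106--125.

\bibitem{BH}
B.~G.~Bodmann, N.~Hammen,
Stable phase retrieval with low-redundancy frames,
Adv. Comput. Math. 41 (2015) 317--331; arXiv:1302.5487.

\bibitem{CHST}
C.~Carmeli, T.~Heinosaari, J.~Schultz, A.~Toigo,
How many orthonormal bases are needed to distinguish all pure quantum states?,
Eur. Phys. J. D 69 (2015) 179; arXiv:1504.01590.

\bibitem{CEHV}
A.~Conca, D.~Edidin, M.~Hering, C.~Vinzant,
An algebraic characterization of injectivity in phase retrieval,
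Appl. Comput. Harmon. Anal. 38 (2015) 346--356.

\bibitem{FMNW}
M.~Fickus, D.~G.~Mixon, A.~A.~Nelson, Y.~Wang,
Phase retrieval from very few measurements,
Linear Algebra Appl. 449 (2014) 475--499.
Theorem numbers refer to arXiv:1307.7176.

\bibitem{HMW}
T.~Heinosaari, L.~Mazzarella, M.~M.~Wolf,
Quantum tomography under prior information,
Commun. Math. Phys. 318 (2013) 355--374.

\bibitem{HuangKim}
M.~Huang, J.~Kim,
Phase retrieval in $\mathbb{C}^4$ requires exactly eleven measurements,
arXiv:2607.27719.

\bibitem{Jaming}
P.~Jaming,
Uniqueness results in an extension of Pauli's phase retrieval problem,
Appl. Comput. Harmon. Anal. 37 (2014) 413--441.

\bibitem{Kim}
M.~Kim,
Nineteen vectors and a certificate of their phase-retrieval injectivity in $\mathbb{C}^6$,
arXiv:2608.06822.

\bibitem{Philipp}
F.~Philipp,
Phase retrieval from $4N-4$ measurements,
arXiv:1403.4769.

\bibitem{Vinzant}
C.~Vinzant,
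A small frame and a certificate of its injectivity,
arXiv:1502.04656.

\bibitem{WX}
Y.~Wang, Z.~Xu,
Generalized phase retrieval: Measurement number, matrix recovery and beyond,
Appl. Comput. Harmon. Anal. 47 (2019) 423--446; arXiv:1605.08034.

\end{thebibliography}

\end{document}
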